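\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\la}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The Goodman--Wenzl embedding]
{A short proof of the Goodman--Wenzl embedding for Hecke algebras of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $K$ be a field of characteristic $0$, and write $H_n(x)$ for the
Hecke algebra of the symmetric group $S_n$ over $K(x)$. Fix integers
$k,l\ge 2$ and $m\ge 1$, and put $n=(l-1)\binom k2+ml$. The main theorem
of Goodman and Wenzl in \cite[\S3.3]{GW2} gives an explicit non-unital
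embedding of the $k$-row quotient of $H_m(x^l)$ in the $k$-row quotient of
$H_n(x)$. When $x$ is specialized to a primitive $l$-th root of unity $q$,
it becomes an embedding of the $k$-row quotient of $KS_m$ in that of
$H_n(q)$. Up to a scalar, each generator is sent to a \emph{big diamond},
a product of $l^2$ generators of $H_n(x)$, cut down by an idempotent.

In this paper we give a short proof of the whole theorem
(Theorem \ref{main}), with the same elements and the same explicit action.
We use only classical facts about semisimple Hecke algebras, which are
stated in Sections 1.2 and 2.1. There are two simplifications.

(a) The heart of the theorem is the matrix of a big diamond. In
\cite[\S3.2]{GW2} the diamond is regrouped into layers of commuting
generators, each layer is expanded as a sum over subsets, the surviving
terms are located by following the entries of the tableaux, and a double
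product of their coefficients is evaluated. We replace all of this by one
identity on three letters (Lemma \ref{slide}): a certain two-term vector,
the \emph{cup}, slides past a letter at the constant price $x^{1/2}$. The
diamond creates $l$ cups and slides each of them $l-1$ places. The slides
account for the normalizing factor $x^{\binom l2}$. The weights of the $l$
cups telescope, and this is what turns $x$ into $x^l$.

(b) To specialize, \cite{GW2} develops a theory of eigenprojections
depending on a parameter, and uses a recursion for the path idempotents of
$H_m(x^l)$. We need one explicit formula for the idempotent, and then we
put $x=q$ in a character.

Goodman and Wenzl had earlier treated the Temperley--Lieb algebra at roots
of unity in \cite{GW1}. Related symmetric group actions have since been
found for KLR algebras by Kleshchev, Mathas and Ram \cite{KMR} and by
Kleshchev and Muth \cite{KM}. Orme\~no Bast\'{\i}as and Ryom-Hansen
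\cite{OR} obtain an analogous embedding of Temperley--Lieb algebras from a
long computation with KLR diamonds in the seminormal basis. These papers
work with different elements, and none of their results is used here.

The cups themselves are not new. They come from the diagram calculus for
the Temperley--Lieb algebra \cite{Ka, J}, in which the diamond is a
multiple of the multi-step Jones projection of Pimsner and Popa \cite{PP}.
Our contribution is to observe that this two-row calculus proves the
theorem for every $k$. The connection is explained in Section 5.

\setcounter{section}{-1}
\section{Coefficients}

For a nonzero integer $d$ and real $x>0$, let
$$
\alpha_d=\alpha_d(x)=\sqrt{\frac{1-x^{d+1}}{1-x^d}}\ \ge 0 .
$$
This function is zero for $d=-1$ and positive otherwise. The $\alpha_d$ and
$x^{1/2}$ are analytic on $x>0$ and generate an algebraic extension of
$\mathbb Q(x)$. We embed it, over $\mathbb Q(x)$, in an algebraic closure
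$F$ of $K(x)$. The proof uses two identities:
\begin{align}
\alpha_d\,\alpha_{-d-1}&=x^{1/2} &&(d\ne 0,-1),\label{zig}\\
\alpha_{hl}\,\alpha_{hl+1}\cdots\alpha_{hl+l-1}&=\alpha_h(x^l)
&&(h\ne0).\label{tel}
\end{align}
Both are immediate on squaring, the second product being telescopic.

\section{Hecke algebras}

\subsection{Notation}
The Hecke algebra $H_n(z)$ has generators $T_1,\dots,T_{n-1}$, subject to
the braid relations and $(T_i-z)(T_i+1)=0$, and the usual basis
$T_\sigma$, $\sigma\in S_n$. We put $e_i=z-T_i$, and write $e_i(z)$ when
the parameter has to be shown. The ground field is $K(x)$ for $z=x$ or
$x^l$, and it is $K$ for $z=q$ or $1$.

Wherever $q$ occurs, it is a primitive $l$-th root of unity in $K$. A
matrix over $K(x)$ is \emph{evaluable} if its entries are regular at $x=q$.
An element $g\in H_n(x)$ is evaluable if its coordinates in the basis
$T_\sigma$ are regular at $x=q$; its value is then an element
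$g(q)\in H_n(q)$. Evaluation respects sums and products.

\subsection{Orthogonal representations}
We write a standard tableau $s$ as a word, whose $i$-th letter is the row
containing $i$, and we call such words \emph{standard}. Let $c_i(s)$ be the
content (column minus row) of the box containing $i$. For a word $u$ and
$a\ge1$, put
$$
y_a(u)=k-a+(\text{number of letters $a$ in $u$}).
$$
A word is standard if and only if $y_1>y_2>\cdots$ for each of its
prefixes. Appending the letter $a$ to $u$ adds a box of content
$y_a(u)+1-k$.

Let $V_\la$ be the $F$-vector space with basis the standard words of shape
$\la$. For words $u,v$ with $u$ of length $i-1$, letters $a\ne b$, and
$d=y_a(u)-y_b(u)$, the orthogonal representation is given on standard words
by
\begin{equation}\label{orth}
e_i(u\,aa\,v)=0,\qquad
e_i(u\,ab\,v)=\alpha_d\bigl(\alpha_d\;u\,ab\,v+\alpha_{-d}\;u\,ba\,v\bigr).
\end{equation}
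The word $u\,ba\,v$ fails to be standard exactly when $d=1$, that is, when
its coefficient is zero. Such terms are always omitted.

The following facts are classical; see \cite{H, W, DJ} and
\cite[Chapter 3]{Ma1}. They hold for all $n$, and also with $x^l$ in place
of $x$.
\begin{enumerate}
\item[(F1)] The algebra $H_n(x)$ is split semisimple. Formula \eqref{orth}
defines an action on each $V_\la$, and these are its simple modules, with
scalars extended to $F$.
\item[(F2)] The Murphy elements
$L_i=x^{1-i}\,T_{i-1}\cdots T_1T_1\cdots T_{i-1}$ act by
$L_is=x^{c_i(s)}s$.
\item[(F3)] The trace $\chi^\la_x(T_\sigma)$ of $T_\sigma$ on $V_\la$ is a
Laurent polynomial in $x$. Its value at $x=1$ is $\chi^\la(\sigma)$, where
$\chi^\la$ is the irreducible character of $S_n$ labelled by $\la$.
\end{enumerate}

\subsection{Path idempotents}
\begin{definition}
Standard tableaux $s,t$ of the same size are \emph{equivalent}, written
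$s\sim t$, if $c_i(s)\equiv c_i(t) \pmod l$ for all $i$. The idempotent
$p_{[t]}$ is the element of $F\otimes H_n(x)$ which, on
$\bigoplus_\la V_\la$, fixes the tableaux equivalent to $t$ and kills the
others.
\end{definition}

The next lemma is well known, and the method goes back to Murphy
\cite{Mu}; see also \cite[\S4]{Ma2}.

\begin{lemma}\label{eval}
The idempotent $p_{[t]}$ lies in $H_n(x)$ and is evaluable.
\end{lemma}

\begin{proof}
For $s\sim t$ put
$$
f_s=\prod_{i=1}^n\ \prod_{\substack{|c|<n\\ c\not\equiv c_i(t)\ (l)}}
\frac{L_i-x^c}{x^{c_i(s)}-x^c}.
$$
No denominator vanishes at $q$. By (F2), $f_s$ acts diagonally, fixes $s$,
and kills all tableaux not equivalent to $t$. Hence
$p_{[t]}=1-\prod_{s\sim t}(1-f_s)$.
\end{proof}

\section{The $k$-row quotient}

\subsection{Definition of the quotient}
For each diagram $\la$ of size $n$ with at most $k$ rows, induce the
character $T_i\mapsto z$ from the Young subalgebra of type $\la$ to
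$H_n(z)$. Let $\Phi$ be the direct sum of these representations, written in
the usual coset bases. The \emph{$k$-row quotient} of $H_n(z)$ is
$\Phi(H_n(z))$. The entries of $\Phi(T_i)$ lie in $\mathbb Z[z]$, so for
evaluable $g$ the matrix $\Phi(g)$ is evaluable, with value $\Phi(g(q))$.

The last classical fact we need is a consequence of Young's rule
\cite{JK, DJ}.
\begin{enumerate}
\item[(F4)] For $z=x$, $x^l$ or $1$, the simple summands of $\Phi$ are
exactly those labelled by diagrams with at most $k$ rows.
\end{enumerate}
Let $V(n,k)$ be the sum of the $H_n(x)$-modules $V_\la$ with at most $k$
rows. Let $V(m,k)$ be the corresponding sum for $H_m(x^l)$. By (F1) and
(F4), these are faithful modules for the respective $k$-row quotients.

\subsection{Straight tableaux}
Put $\rho=(k-1,\dots,1,0)$ and $n_0=(l-1)\binom k2$, so that $n=n_0+ml$.
From now on, $t$ is a standard tableau of size $n$ such that
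\begin{enumerate}
\item[(1)] its first $n_0$ entries form a tableau $t_0$ of shape
$(l-1)\rho$;
\item[(2)] $c_{i+1}(t)\equiv c_i(t)+1\pmod l$ for $n_0<i<n$.
\end{enumerate}
In the language of \cite{GW2}, the part of $t$ after $t_0$ is $k$-special
and $l$-straight. For a word $w$, let $w^{(l)}$ be the word obtained by
repeating each letter $l$ times.

\begin{lemma}\label{class}
\leavevmode
\begin{enumerate}
\item Every $s_0\sim t_0$ has shape $(l-1)\rho$. Hence, for any word $w$,
\begin{equation}\label{scale}
y_a(s_0w^{(l)})=l\,y_a(w)\qquad(1\le a\le k).
\end{equation}
\item The tableaux equivalent to $t$ with at most $k$ rows are the words
$s_0w^{(l)}$, where $s_0\sim t_0$ and $w$ is a standard word of length $m$
in the letters $1,\dots,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the abacus argument of \cite[\S2.7]{JK}. Take $N>n_0+k$. Adding
a box of content $c$ changes one of $y_1,\dots,y_N$ from $c+k-1$ to $c+k$.
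So the lists $(y_1,\dots,y_N)$ for $s_0$ and $t_0$ have the same multiset
of residues mod $l$, and the same sum. Both are strictly decreasing lists
of integers $\ge k-N$. The list for $t_0$ is
$$
(k-1)l,\ \dots,\ l,\ 0,\ -1,\ \dots,\ k-N,
$$
which uses the smallest available integers in each residue class. Since the
sums agree, the lists agree.

(b) By \eqref{scale}, a word $w$ in the letters $1,\dots,k$ is standard if
and only if $s_0w^{(l)}$ is. The entry $n_0+1$ of $t$ lies in one of the
first $k$ rows, so its content is $\equiv1-k$. Thus a tableau with at most
$k$ rows is equivalent to $t$ if and only if it begins with some
$s_0\sim t_0$ and, for each $j$, the $j$-th letter after $s_0$ raises a
coordinate $y_a\equiv j-1$. After $s_0$, all of $y_1,\dots,y_k$ are
$\equiv0$, so the first letter is not restricted by this condition. For the
next $l-1$ steps, the coordinate just raised is the only one with the
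required residue. Then $y_1,\dots,y_k$ are all $\equiv0$ again, and the
argument repeats.
\end{proof}

\section{Big diamond elements and nested cups}

We first compute the action of a big diamond on a word, and then read off
the embedding.

\subsection{Cups}
Fix two distinct letters $a$ and $b$.

\begin{definition}
Suppose that at least one of $u\,ab\,v$ and $u\,ba\,v$ is standard. The
\emph{cup} between $u$ and $v$ is the vector
$$
u\smile v=\alpha_d\;u\,ab\,v+\alpha_{-d}\;u\,ba\,v,
\qquad d=y_a(u)-y_b(u).
$$
\end{definition}

The definition is symmetric in $a$ and $b$, and each of the two words is
standard if and only if its coefficient is nonzero. For $u$ of length
$i-1$, formula \eqref{orth} says that
\begin{equation}\label{create}
e_i(u\,ab\,v)=\alpha_d\;(u\smile v).
\end{equation}

\begin{lemma}\label{slide}
Let $u$ have length $i-1$ and let $c\in\{a,b\}$. If $uc\smile v$ is
defined, then so is $u\smile cv$, and
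$$
e_i(uc\smile v)=x^{1/2}\,(u\smile cv).
$$
\end{lemma}

\begin{proof}
By symmetry we may take $c=a$. Put $d=y_a(u)-y_b(u)$. As $u$ and $ua$ are
standard, $d\neq0,-1$. We have
$$
ua\smile v=\alpha_{d+1}\;u\,aab\,v+\alpha_{-d-1}\;u\,aba\,v,
$$
and the second word is standard because $\alpha_{-d-1}\ne0$. Now $e_i$
kills the first term and sends the second to
$\alpha_{-d-1}\alpha_d\,(u\smile av)$. Apply \eqref{zig}.
\end{proof}

\subsection{The action of a big diamond}
For $r\ge0$, the big diamond element of \cite{GW2} is
$$
E(r)=B_l\cdots B_2B_1,\qquad\text{where}\quad
B_j=e_{r+j}\,e_{r+j+1}\cdots e_{r+j+l-1}.
$$
Let $u$ have length $r$. The first factor to act is $e_{r+l}$, so $E(r)$
kills every standard word $u\,a^{2l}\,v$.

\begin{proposition}\label{diamond}
Let $u\,a^lb^l\,v$ be standard, with $u$ of length $r$, $a\ne b$, and
$y_a(u)-y_b(u)=hl$ for an integer $h$. Then
$$
E(r)(u\,a^lb^l\,v)=x^{\binom l2}\,\alpha_h(x^l)
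\Bigl(\alpha_h(x^l)\;u\,a^lb^l\,v+\alpha_{-h}(x^l)\;u\,b^la^l\,v
+\cdots\Bigr),
$$
where the omitted terms involve only other arrangements of the letters of
$a^lb^l$ between $u$ and $v$.
\end{proposition}

\begin{proof}
Put $d=hl$, and count positions from the end of $u$. We define the
\emph{nested cups} $C_j$, which stand immediately after $u$. Let $C_0$ be
the empty word, and obtain $C_j$ by inserting a cup at the midpoint of each
word of $C_{j-1}$. Every word of $C_j$ has $j$ letters $a$ and $j$ letters
$b$. We claim that, for $1\le j\le l$,
\begin{equation}\label{step}
B_j\bigl(u\,C_{j-1}\,a^{l-j+1}b^{l-j+1}\,v\bigr)
=x^{(l-1)/2}\,\alpha_{d+l-j}\;u\,C_j\,a^{l-j}b^{l-j}\,v .
\end{equation}
Indeed, in each word on the left, the last $a$ before $v$ and the $b$
following it occupy positions $j+l-1$ and $j+l$. Just before this pair,
$y_a-y_b=d+l-j$. By \eqref{create}, the rightmost factor of $B_j$ replaces
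the pair by $\alpha_{d+l-j}$ times a cup. By Lemma \ref{slide}, the other
$l-1$ factors slide this cup to positions $j$ and $j+1$, each contributing
$x^{1/2}$. The cup then follows the first $j-1$ letters of $C_{j-1}$, so it
is at the midpoint. This proves \eqref{step}, and shows inductively that
all the cups involved are defined.

Applying \eqref{step} for $j=1,\dots,l$, and then \eqref{tel}, we get
$$
E(r)(u\,a^lb^l\,v)=x^{\binom l2}\,\alpha_h(x^l)\;u\,C_l\,v .
$$
The word $a^lb^l$ arises in $C_l$ only by choosing $ab$ in every cup. So
its coefficient is $\alpha_d\alpha_{d+1}\cdots\alpha_{d+l-1}=\alpha_h(x^l)$.
Exchanging $a$ and $b$, the coefficient of $b^la^l$ is $\alpha_{-h}(x^l)$.
\end{proof}

\subsection{The embedding}
Let $t$ be as in Section 2.2. Write $p=p_{[t]}$, and put
$E_i=E(n_0+(i-1)l)$ for $1\le i\le m-1$. Let $\mathcal R$ be the vector
space having the tableaux $s_0\sim t_0$ as a basis.

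\begin{theorem}[Goodman--Wenzl]\label{main}
\leavevmode
\begin{enumerate}
\item In the $k$-row quotient of $H_n(x)$, the $K(x)$-algebra generated by
the images of $p$ and the $pE_ip$ is isomorphic to the $k$-row quotient of
$H_m(x^l)$.
\item The map $s_0w^{(l)}\mapsto s_0\otimes w$ is an isomorphism from
$pV(n,k)$ onto $\mathcal R\otimes V(m,k)$. It carries the operator
$x^{-\binom l2}pE_ip$ to $1\otimes e_i(x^l)$.
\item Let $q\in K$ be a primitive $l$-th root of unity. In the $k$-row
quotient of $H_n(q)$, the $K$-algebra generated by the images of $p(q)$ and
the $(pE_ip)(q)$ is isomorphic to the $k$-row quotient of $KS_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b). The map is a bijection of bases by Lemma \ref{class}.
Write $w=w'\,ab\,w''$, with $w'$ of length $i-1$. If $a=b$, both operators
give $0$. If $a\ne b$, then by \eqref{scale} Proposition \ref{diamond}
applies to $s_0w^{(l)}$, with $h=y_a(w')-y_b(w')$. The omitted words do not
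consist of constant blocks of length $l$ after $s_0$, so $p$ kills them.
What remains is $x^{\binom l2}$ times formula \eqref{orth} for
$e_i(x^l)\,w$.

Part (a) follows, because $V(n,k)$ and $V(m,k)$ are faithful for the two
$k$-row quotients, $\mathcal R\ne0$, and $p$ and the $pE_ip$ vanish on
$(1-p)V(n,k)$. More precisely,
$$
\varphi(1)=\Phi(p),\qquad
\varphi(T_i)=\Phi\bigl(x^lp-x^{-\binom l2}pE_ip\bigr)
$$
defines a non-unital homomorphism $\varphi$ from $H_m(x^l)$ to
$\Phi(H_n(x))$, whose kernel is the annihilator of $V(m,k)$.

For (c), this description of the kernel and (F1) give positive integers
$r_\nu$ with
$$
\Tr\varphi(T_\sigma)=\sum_\nu r_\nu\,\chi^\nu_{x^l}(T_\sigma)
\qquad(\sigma\in S_m),
$$
where $\nu$ runs over the diagrams of size $m$ with at most $k$ rows. The
matrices $\varphi(T_\sigma)$ are evaluable by Lemma \ref{eval}. Since
$q^l=1$, their values at $q$ form a representation of $S_m$ on the range of
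$\Phi(p(q))$. The image of $KS_m$ is the algebra described in (c). By (F3),
the character of this representation is $\sum_\nu r_\nu\chi^\nu$. As $K$
has characteristic $0$, its simple summands are exactly those with at most
$k$ rows. By (F4), the image of $KS_m$ is therefore isomorphic to the
$k$-row quotient.
\end{proof}

\begin{remark}
As in \cite{GW2}, square roots were adjoined in order to write down the
orthogonal representation. Parts (a) and (c) do not involve them. If the
$V_\la$ are replaced by their forms over $K(x)$, an isomorphism as in (b)
exists over $K(x)$ as well. Indeed, both sides are then modules for the
split semisimple algebra $H_m(x^l)$, and they have the same character.
\end{remark}

\section{An example}

Take $k=l=m=2$. Then $n_0=1$, $n=5$ and $E_1=(e_3e_4)(e_2e_3)$. The four
factors act on $t=1\,11\,22$ as follows:
\begin{align*}
11122\ &\xrightarrow{\ e_3\ }\ \alpha_3\,(11\smile2)
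\ \xrightarrow{\ e_2\ }\ x^{1/2}\alpha_3\,(1\smile12)\\
&\xrightarrow{\ e_4\ }\ x^{1/2}\alpha_3\alpha_2\,(1\smile\,\smile)
\ \xrightarrow{\ e_3\ }\ x\,\alpha_3\alpha_2\,(1\,C_2),
\end{align*}
where
$$
1\,C_2=\alpha_2\alpha_3\,(1\,11\,22)+\alpha_2\alpha_{-3}\,(1\,12\,12)
+\alpha_{-2}\alpha_1\,(1\,21\,21).
$$
The idempotent $p$ keeps only the first word, so
$x^{-1}pE_1t=\alpha_2^2\alpha_3^2\,t=(1+x^2)\,t$. This is the action of
$e_1(x^2)$ on the one-column tableau $12$.

\section{Connection to Temperley--Lieb diagrams}

This section records where the argument comes from; it is not needed for
the proof.

\subsection{}
Whatever the value of $k$, a big diamond acting on a word $s_0w^{(l)}$
meets at most two different letters. On words in two letters, the operators
$x^{-1/2}e_i$ satisfy the Temperley--Lieb relations. Formula \eqref{create}
factors such a generator as a cap followed by a cup, as in Kauffman's
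diagrams \cite{Ka}. The weights are, up to normalization, those of Jones's
path model \cite{J}, and Lemma \ref{slide} is the relation that straightens
a zigzag. The diagram of the Pimsner--Popa projection \cite{PP} is well
known to consist of $l$ nested caps followed by $l$ nested cups; see, for
instance, \cite{JP}. Equation \eqref{step} builds this diagram one arc at a
time. In these terms, the embedding replaces each strand by $l$ parallel
strands.

\subsection{}
Goodman and Wenzl suggest in \cite[\S6]{GW2} that their embedding is
Schur--Weyl dual to Lusztig's Frobenius homomorphism. The description by
parallel strands is consistent with this. For $sl_2$ at a root of unity,
parallel strands next to a Jones--Wenzl projector also appear in the skein
identities of Higgins and Tambe \cite{HT}, which they interpret as forms of
Steinberg's tensor product formula.

\end{document}
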